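\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cq}{\hfill$\square$\medskip}
\newtheorem{defn}{Definition}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}

\begin{document}

\title{The Kolmogorov--Zakharov law and the genealogy of stationary coagulation as a continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Smoluchowski's coagulation equation with a steady source of small particles, for a class of homogeneous kernels that contains the Brownian kernel. We prove that there is exactly one stationary state, and that it obeys the Kolmogorov--Zakharov power law, pointwise and with the predicted constant. When the degree $\lambda$ of the kernel is less than $1$, we deduce that the tree of mergers that produced a large cluster converges, after rescaling, to the genealogical tree of a self-similar fragmentation with negative index $(\lambda-1)/2$. The main tool is a maximum principle for the coagulation operator, which shows that the power law is the only state with a constant flux of mass.
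\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification. }60J80, 60G18, 82C40, 45G10.

\section{Introduction}

Coagulation models describe clusters that merge two at a time, at a rate $K(x,y)$ depending on their masses. Each cluster has a genealogy, the tree of the mergers that produced it, in which lengths can be measured by elapsed time. Read from the present to the past, this tree describes an object that breaks into ever smaller pieces. One is thus led to compare it with the continuum random trees (CRTs) that Haas and Miermont \cite{HM04} attached to self-similar fragmentations with negative index, and that they later obtained as scaling limits of Markov branching trees \cite{HM12}.

Time reversal is known to turn a coalescent into a fragmentation in a few solvable cases: the additive coalescent \cite{AP}, the Bolthausen--Sznitman coalescent \cite{Pit}, and Kingman's coalescent \cite{BG}. See \cite{Ber06} for an account. The kernels that come from physics are not solvable, and for them even the sizes of large clusters are poorly understood \cite{Ald}. The basic example is the \emph{Brownian kernel}
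\begin{equation}\label{brown}
K(x,y)=(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3}).
\end{equation}

In this paper we determine both the sizes and the genealogies of large clusters when the system is kept in a steady state by the injection of small particles. Self-similar fragmentation trees will appear for a whole class of kernels, with no solvability. Throughout, $K$ is positive, symmetric and homogeneous of degree $\lambda\in\R$, so that
\[
K(x,y)=(xy)^{\lambda/2}k(x/y),\qquad k(r)=k(1/r)>0 .
\]
Particles of size $n\in\N$ are injected at rate $\eta_n\geq0$. We assume that $\eta_1>0$ and that $\eta_n=0$ for $n>n_0$, and we let $J=\sum_n n\eta_n$. A \emph{stationary state} is a non-negative sequence $(c_n,n\geq1)$ such that, for every $n$,
\begin{equation}\label{stat}
\ell_n:=\sum_{j\geq1}K(n,j)c_j<\infty,\qquad
c_n\ell_n=\eta_n+\frac12\sum_{i+j=n}K(i,j)c_ic_j .
\end{equation}

The expected behavior of $c_n$ comes from an analogy with turbulence. The injected mass should cascade through all sizes with a constant flux $J$, and this suggests the \emph{Kolmogorov--Zakharov law}
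\begin{equation}\label{KZ}
c_n\sim\kappa\,n^{-\tau},\qquad \tau=\frac{3+\lambda}2,\qquad
\kappa=\Big(\frac1J\int_0^1 s\log(1/s)f(s)\,\dd s\Big)^{-1/2},
\end{equation}
where
\begin{equation}\label{f}
f(s)=K(s,1-s)\big(s(1-s)\big)^{-\tau}=k\Big(\frac s{1-s}\Big)\big(s(1-s)\big)^{-3/2}.
\end{equation}
For Brownian aerosols the exponent goes back to Friedlander \cite{Fri}. Formal derivations of the exponent and of the constant are given in \cite{Hay,CRZ,KC}.

On the rigorous side, the constant kernel can be solved explicitly (see \cite{Dub}), and so can $(xy)^{\lambda/2}$. Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV21} considered kernels comparable to $x^ay^b+x^by^a$. They proved that a stationary state exists if and only if $|a-b|<1$, and that averages of $c_n$ over windows $[\delta N,N]$ then lie between two multiples of $N^{-\tau}$; see also Lauren\c cot \cite{Lau}. They later found kernels that have constant flux states which are not power laws \cite{FLNV24}. So the reasoning behind (\ref{KZ}) needs some hypothesis on $K$ beyond growth bounds. To our knowledge, neither (\ref{KZ}) nor the uniqueness of the stationary state was known for the Brownian kernel or for $x^\lambda+y^\lambda$. We use the following hypothesis.

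\begin{defn}
The kernel $K$ is admissible if, for some $\theta\in(0,1/2)$ and some convex non-increasing function $\Lambda:(0,\infty)\to[0,\infty)$,
\begin{equation}\label{adm}
k(r)=r^{1-\theta}\int_0^\infty e^{-pr}\Lambda(p)\,\dd p,\qquad r>0 .
\end{equation}
\end{defn}

This condition is easy to check on examples.

\begin{prp}\label{examples}
Suppose that $k$ extends to a zero-free holomorphic function on $\mathbb{C}\setminus(-\infty,0]$ with $|\arg k(z)|\leq\theta|\arg z|$ for some $\theta<1/2$. Then $K$ is admissible. This applies to
\begin{equation}\label{family}
K(x,y)=(xy)^a\prod_{i=1}^d(x^{b_i}+y^{b_i})^{p_i},\qquad a,p_i\in\R,\quad |b_i|\leq1,\quad \sum_{i=1}^d|b_ip_i|<1,
\end{equation}
and to finite sums of positive multiples of such kernels with a common degree.
\end{prp}

The family (\ref{family}) contains the Brownian kernel, the kernels $x^ay^b+x^by^a$ with $|a-b|<1$, and $(x+y)^\lambda$ with $|\lambda|<1$. When the $p_i$ are positive, the last restriction in (\ref{family}) is sharp, since by \cite{FLNV21} there is no stationary state when it fails. Our first result, proved in Sect.\ \ref{state}, is the following.

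\begin{thm}\label{T1}
If $K$ is admissible, there is exactly one stationary state, and it satisfies the Kolmogorov--Zakharov law (\ref{KZ}).
\end{thm}

For the Brownian kernel this reads $c_n\sim\sqrt{5J/(92\pi)}\,n^{-3/2}$.

Let us turn to genealogies. A \emph{history} of size $n$ is a finite rooted binary tree with edge-lengths, whose leaves carry integer masses with sum $n$. Leaves stand for injections and branchpoints for mergers, and the height of a point is its time before the present. Write $\vartheta_{n,t}$ for a single edge of length $t$ ending with mass $n$. As in \cite{HM04}, $\mathtt{MERGE}((\vartheta,\vartheta');t)$ is obtained by gluing the roots of $\vartheta$ and $\vartheta'$ on top of a new edge of length $t$. A cluster of size $n$ that was created $t$ units of time ago is still intact with probability $e^{-\ell_nt}$. The concentration $\mathbf{c}_n(\dd\vartheta)$ of clusters of size $n$ with history $\vartheta$ is accordingly defined by the recursion
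\begin{multline}\label{hist}
\int\Psi\,\dd\mathbf{c}_n=\int_0^\infty\dd t\,e^{-\ell_nt}\Big(\eta_n\Psi(\vartheta_{n,t})\\
+\frac12\sum_{i+j=n}K(i,j)\iint\Psi\big(\mathtt{MERGE}((\vartheta,\vartheta');t)\big)\mathbf{c}_i(\dd\vartheta)\mathbf{c}_j(\dd\vartheta')\Big).
\end{multline}
This is the stationary analogue of the measure on historical trees that Jacquot \cite{Jac} derived from the Marcus--Lushnikov particle system. By (\ref{stat}), $\mathbf{c}_n$ has total mass $c_n$. We let $T_n$ have law $\mathbf{c}_n/c_n$, and view it as a rooted $\R$-tree carrying the leaf masses divided by $n$.

Let $S$ be the compact space of non-increasing sequences $\mathbf{s}=(s_1,s_2,\ldots)$ of non-negative numbers with sum at most $1$. In the self-similar fragmentation $F$ with characteristics $(\alpha,0,\nu)$, a piece of mass $x$ breaks into pieces $x\mathbf{s}$ at rate $x^\alpha\nu(\dd\mathbf{s})$; see \cite{Ber06}. When $\alpha<0$ and $\nu$ conserves mass, we write $(\mathcal{T}_F,\mu_F)$ for its genealogical CRT \cite[Theorem 1]{HM04}. We call $\nu$ \emph{binary} if $s_1+s_2=1$ $\nu$-a.e. The notation $a\otimes T$ means that the distances of $T$ are multiplied by $a$.

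\begin{thm}\label{T2}
Let $K$ be admissible with degree $\lambda<1$. Let $F$ have characteristics $(\alpha,0,\nu)$, where $\nu$ is binary and
\[
\alpha=\frac{\lambda-1}2,\qquad \nu(s_2\in\dd y)=\kappa f(y)\,\dd y,\quad 0<y\leq1/2 .
\]
Then $n^\alpha\otimes T_n$ converges in distribution to $(\mathcal{T}_F,\mu_F)$ for the rooted Gromov--Hausdorff--Prokhorov topology.
\end{thm}

The proof is in Sect.\ \ref{crt}. The height is continuous for this topology, and a binary $\nu$ meets the integrability assumption of \cite[Theorem 2]{HM04}. Hence:

\begin{crl}
In the setting of Theorem \ref{T2}, the age of the oldest particle in a cluster of size $n$, divided by $n^{(1-\lambda)/2}$, converges in distribution to the extinction time of $F$. The leaves of the limiting tree have Hausdorff dimension $2/(1-\lambda)$ a.s.
\end{crl}

For the constant kernel the limit is a multiple of the Brownian CRT. For the Brownian kernel it has the same dimension $2$, but a different dislocation measure and therefore a different law.

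In the other direction, the map $K\mapsto(\alpha,\nu)$ can be inverted. If $c$ is a measure on $(0,\infty)$, the \emph{flux} of mass through the size $x$ is
\[
\mathcal{J}_c(x)=\iint yK(y,z)\ind_{\{y\leq x<y+z\}}\,c(\dd y)c(\dd z).
\]

\begin{prp}\label{converse}
Let $\alpha<0$, and let $\nu$ be binary with $\nu(s_2\in\dd y)=f(y)\dd y$, where $f$ is now any positive function on $(0,1)$ with $f(y)=f(1-y)$ and $\int_0^1y\log(1/y)f(y)\dd y<\infty$. For the kernel
\[
K(x,y)=(xy)^{2+\alpha}(x+y)^{-3}f\Big(\frac x{x+y}\Big),
\]
the density $c(x)=x^{-2-\alpha}$ has a constant flux. The time-reversed merger rates $K(y,x-y)c(y)c(x-y)/c(x)$ are the splitting rates $x^{\alpha-1}f(y/x)$ of the $(\alpha,0,\nu)$-fragmentation.
\end{prp}

Both theorems above rest on a Liouville-type theorem, proved in Sect.\ \ref{flux}.

\begin{thm}\label{T3}
Let $K$ be admissible and $J\in(0,\infty)$. The only Radon measure $c\geq0$ on $(0,\infty)$ such that $\mathcal{J}_c(x)=J$ for a.e.\ $x$ is $\kappa x^{-\tau}\dd x$.
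\end{thm}

The difficulty is that coagulation does not preserve the pointwise order, because clusters both feed and deplete one another. We show that an order reappears after a weighted Laplace transform, in which the flux is given by a kernel that is monotone on each side of the diagonal (Lemma \ref{kernel}). Two standard tools from elliptic equations then apply, the sliding method \cite{BN} and Kato's inequality. Laplace transforms are classical in this subject, and analyticity of $k$ in the slit plane was used in \cite{NTV} to treat kernels close to a constant. Our argument is not perturbative.

Finally, the power law and the limiting tree persist for kernels that are only asymptotically homogeneous (Sect.\ \ref{asympt}). All our statements concern stationary states of the mean-field equation. We do not prove that time-dependent solutions converge to them.

\section{States with a constant flux}\label{flux}

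Unless otherwise stated, $K$ is admissible. We write $X\lesssim Y$ when $X\leq CY$ for a finite constant $C$, which may depend on $K$, on $\eta$ and on the constant $A$ introduced below.

\subsection{Admissible kernels}

Set $h(r)=r^\theta k(r)$. By (\ref{adm}), $h(r)=\int_0^\infty e^{-p}\Lambda(p/r)\dd p$ is non-decreasing. By symmetry, $r^{-\theta}k(r)=h(1/r)$ is non-increasing. Therefore
\begin{equation}\label{lip}
|\log k(r)-\log k(r')|\leq\theta|\log(r/r')|,\qquad\text{and so}\qquad k(r)\lesssim r^\theta+r^{-\theta}.
\end{equation}
In particular $f(s)\lesssim s^{-3/2-\theta}$ on $(0,1/2]$, and $\kappa\in(0,\infty)$. Since $h(1/p)\geq(1-e^{-1})\Lambda(p)$, we also have
\begin{equation}\label{Lam}
\Lambda(p)\lesssim1+p^{-2\theta}.
\end{equation}
Last, $h(r)/r\geq h(1)r^{2\theta-1}\to\infty$ as $r\downarrow0$. So $\Lambda$ is not integrable at infinity, and being non-increasing it is positive everywhere.

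\medskip
\noindent\textbf{Proof of Proposition \ref{examples}. }
We may take $\theta>0$. The function $h(z)=z^\theta k(z)$ is positive on $(0,\infty)$, and $0\leq\arg h(z)\leq2\theta\arg z<\pi$ in the upper half-plane. By the Nevanlinna--Pick representation of complete Bernstein functions \cite[Theorem 6.2]{SSV},
\[
h(r)=a_0+a_1r+\int_{(0,\infty)}\frac r{r+t}\,\rho(\dd t)
\]
with $a_0,a_1\geq0$ and $\rho$ a positive measure. For $r\geq1$ we have $h(r)=r^{2\theta}h(1/r)\leq r^{2\theta}h(1)$, so $a_1=0$. Hence (\ref{adm}) holds with $\Lambda(p)=a_0+\int e^{-tp}\rho(\dd t)$.

For the kernel $x^b+y^b$ with $|b|\leq1$, we have $k(z)=z^{b/2}+z^{-b/2}$. Both terms lie in the convex sector of half-angle $|b\arg z|/2<\pi/2$, and so does their sum. Arguments add under products and scale under real powers, so (\ref{family}) satisfies the condition with $\theta=\sum_i|b_ip_i|/2$. Sums are handled by the convexity of sectors again.
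\cq

\subsection{The flux in Laplace variables}

To a measure $c$ we associate $\gamma(\dd x)=x^{\lambda/2}c(\dd x)$, which removes $\lambda$ from the problem. Let $\varphi_q(x)=1-e^{-qx}$, and consider the symmetric bilinear form
\[
Q_q(\gamma,\gamma')=\iint k(x/y)\varphi_q(x)\varphi_q(y)\,\gamma(\dd x)\gamma'(\dd y),\qquad q>0 .
\]
We have $\int_0^\infty pe^{-px}\,y\ind_{\{y\leq x<y+z\}}\dd x=ye^{-py}\varphi_p(z)$, and symmetrizing this in $(y,z)$ gives $\frac12\partial_p(\varphi_p(y)\varphi_p(z))$. By Tonelli's theorem, every $c\geq0$ thus satisfies
\begin{equation}\label{QJ}
Q_q(\gamma,\gamma)=2\int_0^q\dd p\int_0^\infty pe^{-px}\mathcal{J}_c(x)\,\dd x .
\end{equation}
In particular, a constant flux $J$ gives $Q_q(\gamma,\gamma)=2Jq$ for all $q$.

For $c=\kappa x^{-\tau}\dd x$, the change of variables $w=y+z$, $s=y/w$ gives
\begin{equation}\label{power}
\mathcal{J}_c(x)=\kappa^2\int_0^1sf(s)\,\dd s\int_x^{x/s}\frac{\dd w}w=\kappa^2\int_0^1s\log(1/s)f(s)\,\dd s=J .
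\end{equation}
We write $\gamma_*=\kappa x^{-3/2}\dd x$ for the corresponding measure $\gamma$. The value of $\kappa$ stated for the Brownian kernel follows from the Beta integral
\[
\int_0^1s^{a-1/2}(1-s)^{-a-3/2}\log(1/s)\,\dd s=\frac{\pi}{(1/2+a)\cos\pi a},\qquad|a|<1/2 .
\]

\noindent\textbf{Proof of Proposition \ref{converse}. }
The kernel has degree $\lambda=1+2\alpha$, so that $\tau=2+\alpha$, and it satisfies (\ref{f}). The first two equalities in (\ref{power}) do not use admissibility, so the flux is constant. The formula for the rates is obtained by substitution.
\cq

Let $\mathcal{M}_A$ be the set of measures $\gamma\geq0$ on $(0,\infty)$ such that $\gamma((R,2R))\leq AR^{-1/2}$ for all $R>0$. Let $\gamma^R$ be $R^{1/2}$ times the image of $\gamma$ under $x\mapsto x/R$. Then $\mathcal{M}_A$ is invariant under $\gamma\mapsto\gamma^R$, we have $\gamma_*^R=\gamma_*$, and
\begin{equation}\label{scal}
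Q_q(\gamma^R,\gamma^R)=R\,Q_{q/R}(\gamma,\gamma).
\end{equation}
The first part of the next lemma is a version of the a priori bound of \cite{FLNV21}.

\begin{lmm}\label{comp}
(i) If $Q_q(\gamma,\gamma)\leq2Jq$ for all $q$, then $\gamma\in\mathcal{M}_A$, where $A$ depends only on $J$ and $k$.

(ii) The set $\mathcal{M}_A$ is compact for the vague topology. If $|\psi(x)|\lesssim\min(x^{1-\theta},x^\theta)$, the integrals $\int\psi\,\dd\gamma$ converge at $0$ and $\infty$ uniformly on $\mathcal{M}_A$. They are continuous at every $\gamma\in\mathcal{M}_A$ that does not charge the discontinuities of $\psi$. The map $\gamma\mapsto Q_q(\gamma,\gamma)$ is continuous on $\mathcal{M}_A$.
\end{lmm}

\noindent\textbf{Proof. }
For (i), take $q=1/R$ and restrict the integral to $(R,2R)^2$, where the integrand is bounded below by a positive constant. For (ii), the set $\mathcal{M}_A$ is vaguely closed and locally bounded. Summing over dyadic intervals gives the uniform convergence, since $1-\theta>1/2>\theta$. By (\ref{lip}), the integrand of $Q_q$ is dominated by a product $\psi(x)\psi(y)$ with $\psi$ of this kind.
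\cq

\subsection{A maximum principle}

If $\sigma$ is a difference of two elements of $\mathcal{M}_A$, set
\[
\widehat\sigma(p)=\int x^{1-\theta}e^{-px}\sigma(\dd x),\qquad p>0 .
\]
This function is real-analytic and determines $\sigma$. Summing over dyadic intervals gives $|\widehat\sigma(p)|\lesssim p^{\theta-1/2}$.

Fix a non-zero $\beta\in\mathcal{M}_{2A}$. For $p,q>0$ with $p\neq q$, define
\[
H(q,p)=\int\varphi_q(y)\,y^\theta\Lambda(py)\,\beta(\dd y),\qquad
G(q,p)=\frac{H(q,p)-H(q,p-q)\ind_{\{p>q\}}}q .
\]
The function $H$ is positive, increasing in $q$, and convex and non-increasing in $p$. The key lemma is the following.

\begin{lmm}\label{kernel}
(i) For each $p$, the function $q\mapsto G(q,p)$ is non-increasing on $(0,p)$, and has a strictly negative derivative on $(p,\infty)$.

(ii) We have $|G(q,p)|\lesssim q^{-1/2-\theta}\omega(p/q)$, where $\omega(t)$ equals $t^{-2\theta}$ on $(0,1)$, $(t-1)^{-2\theta}$ on $(1,3)$, and $1/t$ on $[3,\infty)$. In particular,
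\[
E_v(q):=\int_0^\infty G(q,p)v(p)\,\dd p
\]
converges absolutely whenever $|v(p)|\lesssim p^{\theta-1/2}$.

(iii) If $\sigma$ is a difference of two elements of $\mathcal{M}_A$, then $Q_q(\sigma,\beta)=qE_{\widehat\sigma}(q)$.
\end{lmm}

\noindent\textbf{Proof. }
(i) For $q>p$,
\[
G(q,p)=\int\frac{\varphi_q(y)}q\,y^\theta\Lambda(py)\,\beta(\dd y).
\]
Here $\Lambda>0$, and $\varphi_q(y)/q=\int_0^ye^{-qs}\dd s$ has a strictly negative derivative in $q$. For $q<p$,
\[
-G(q,p)=\int\varphi_q(y)\,y^\theta\,\frac{\Lambda((p-q)y)-\Lambda(py)}q\,\beta(\dd y).
\]
The factor $\varphi_q(y)$ is positive and increasing in $q$. The difference quotient is non-negative and non-decreasing in $q$, because $\Lambda$ is non-increasing and convex.

(ii) We have $\int\varphi_q(y)y^{\pm\theta}\beta(\dd y)\lesssim q^{1/2\mp\theta}$. With (\ref{Lam}) this gives
\begin{equation}\label{Hb}
H(q,p)\lesssim q^{1/2-\theta}\big(1+(q/p)^{2\theta}\big),
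\end{equation}
which settles the case $p<3q$. If $p\geq3q$, convexity in $p$ yields
\[
0\leq-G(q,p)\leq\frac{H(q,p/3)-H(q,p-q)}{p-q-p/3}\leq\frac{3H(q,p/3)}p\lesssim\frac{q^{1/2-\theta}}p .
\]
Finally, $\int_0^\infty\omega(t)t^{\theta-1/2}\dd t<\infty$ because $\theta<1/2$.

(iii) By (\ref{adm}), $k(x/y)=x^{1-\theta}\int_0^\infty e^{-px}y^\theta\Lambda(py)\dd p$. Therefore
\begin{align*}
\varphi_q(x)\int k(x/y)\varphi_q(y)\beta(\dd y)&=x^{1-\theta}(1-e^{-qx})\int_0^\infty e^{-px}H(q,p)\,\dd p\\
&=q\,x^{1-\theta}\int_0^\infty e^{-px}G(q,p)\,\dd p .
\end{align*}
It remains to integrate against $\sigma$. Fubini's theorem applies by (ii).
\cq

We will take $\beta=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2\in\mathcal{M}_A$. By symmetry of $Q_q$, part (iii) then reads
\begin{equation}\label{diff}
Q_q(\gamma_1,\gamma_1)-Q_q(\gamma_2,\gamma_2)=qE_w(q),\qquad w=\widehat\gamma_1-\widehat\gamma_2 .
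\end{equation}

\begin{lmm}\label{touch}
Let $\gamma_1,\gamma_2\in\mathcal{M}_A$ be non-zero and such that $Q_q(\gamma_1,\gamma_1)-Q_q(\gamma_2,\gamma_2)$ is proportional to $q$. If $\widehat\gamma_1\geq\widehat\gamma_2$ on $(0,\infty)$, with equality at some point $q_0$, then $\gamma_1=\gamma_2$.
\end{lmm}

\noindent\textbf{Proof. }
By (\ref{diff}) the function $E_w$ is constant. So for $0<\eps<q_0/2$,
\[
\int_0^\infty\big(G(q_0-\eps,p)-G(q_0+\eps,p)\big)w(p)\,\dd p=0 .
\]
The smooth function $w\geq0$ vanishes at $q_0$, whence $w(p)=O((p-q_0)^2)$. By Lemma \ref{kernel}(ii), the range $|p-q_0|\leq\eps$ therefore contributes $O(\eps^2)$. Outside this range the integrand is non-negative, by Lemma \ref{kernel}(i). It follows that the integral over $(0,q_0/2)$ is $O(\eps^2)$. Dividing by $2\eps$ and using Fatou's lemma, we get
\[
\int_0^{q_0/2}\big(-\partial_qG(q_0,p)\big)w(p)\,\dd p=0 .
\]
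Thus $w=0$ on $(0,q_0/2)$, and then everywhere by analyticity.
\cq

\noindent\textbf{Proof of Theorem \ref{T3}. }
Let $\mathcal{K}$ be the set of measures $\gamma\geq0$ with $Q_q(\gamma,\gamma)=2Jq$ for every $q$. It contains $\gamma_*$, and by (\ref{QJ}) it suffices to prove that
\begin{equation}\label{K}
\mathcal{K}=\{\gamma_*\}.
\end{equation}
By Lemma \ref{comp}, $\mathcal{K}$ is compact. So the positive continuous function $\gamma\mapsto\widehat\gamma(1)/\widehat\gamma_*(1)$ attains its maximum $M$ on $\mathcal{K}$, say at $\gamma_0$. By (\ref{scal}), $\mathcal{K}$ is invariant under $\gamma\mapsto\gamma^R$, and the value of this function at $\gamma^{1/p}$ is $\widehat\gamma(p)/\widehat\gamma_*(p)$. Hence $\widehat\gamma\leq M\widehat\gamma_*$ on $(0,\infty)$ for every $\gamma\in\mathcal{K}$, with equality at $p=1$ when $\gamma=\gamma_0$.

Enlarging $A$ if needed, we apply Lemma \ref{touch} to $M\gamma_*$ and $\gamma_0$. It gives $\gamma_0=M\gamma_*$. Since both $\gamma_0$ and $\gamma_*$ belong to $\mathcal{K}$, we get $M=1$. The same argument, with the roles of $\gamma_1$ and $\gamma_2$ exchanged, shows that the minimum equals $1$. So $\widehat\gamma=\widehat\gamma_*$ for every $\gamma\in\mathcal{K}$.
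\cq

\section{The stationary state}\label{state}

This section contains the proof of Theorem \ref{T1}. We first obtain (\ref{KZ}) in an averaged sense. From this we deduce uniqueness, and then the pointwise statement. A sequence $(c_n)$ is identified with the measure $\sum_nc_n\delta_n$, and we write $\gamma_n=n^{\lambda/2}c_n$.

\subsection{Existence and averaged asymptotics}\label{exist}

Let $c$ be a stationary state. Since $\eta_1>0$, an induction on (\ref{stat}) shows that $c_n>0$ for all $n$. Multiplying (\ref{stat}) by $n$ and summing over $n\leq x$, we find
\begin{equation}\label{Jx}
\mathcal{J}_c(x)=\sum_{n\leq x}n\eta_n .
\end{equation}
By (\ref{QJ}), it follows that
\begin{equation}\label{Qeta}
Q_q(\gamma,\gamma)=2\sum_n\eta_n\varphi_q(n)\leq2Jq ,
\end{equation}
and in particular $\gamma\in\mathcal{M}_A$. By (\ref{scal}), $Q_q(\gamma^R,\gamma^R)\to2Jq$ as $R\to\infty$. So Lemma \ref{comp} shows that every limit point of $\gamma^R$ lies in $\mathcal{K}$, and (\ref{K}) gives
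\begin{equation}\label{weak}
\gamma^R\longrightarrow\gamma_*\quad\text{vaguely as }R\to\infty .
\end{equation}

Existence is obtained by truncation, as in \cite{FLNV21}. For $N\geq n_0$, consider on $\R_+^N$ the differential system
\[
\dot c_n=\eta_n+\frac12\sum_{i+j=n}K(i,j)c_ic_j-c_n\sum_{j\leq N}K(n,j)c_j,\qquad n\leq N .
\]
It preserves non-negativity, and $\sum_n\dot c_n\leq\sum_n\eta_n-\frac12(\min_{i,j\leq N}K(i,j))(\sum_nc_n)^2$. So it leaves a large simplex invariant, and by Brouwer's theorem it has an equilibrium $c^{(N)}$, which we extend by $0$. The flux of $c^{(N)}$ is given by (\ref{Jx}) for $x\leq N$, and is non-increasing for $x\geq N$. It is thus at most $J$, and $\gamma^{(N)}\in\mathcal{M}_A$ for all $N$. Along a subsequence, $c^{(N)}$ converges pointwise. The sums $\ell_n$ converge as well, by Lemma \ref{comp}(ii), since $k(n/j)\lesssim n^\theta j^\theta$. The limit is a stationary state.

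\subsection{Uniqueness}

Let $\gamma_1$ and $\gamma_2$ correspond to two stationary states. Set $\beta=\gamma_1+\gamma_2$ and $w=\widehat\gamma_1-\widehat\gamma_2$, and suppose that $w$ is not identically $0$. Exchanging the two states if necessary, we may assume that $w^+=\max(w,0)$ is not identically $0$. By (\ref{diff}) and (\ref{Qeta}) we have $E_w=0$, that is,
\[
E_{w^+}=E_{w^-}.
\]

We claim that this function is non-increasing. Let $[q_1,q_2]$ be an interval on which $w$ does not change sign. One of the two functions $w^\pm$, call it $v$, vanishes on this interval. By Lemma \ref{kernel}(i),
\[
E_v(q_2)-E_v(q_1)=\int_{p\notin[q_1,q_2]}\big(G(q_2,p)-G(q_1,p)\big)v(p)\,\dd p\leq0 .
\]
Since $w$ is analytic, every compact interval of $(0,\infty)$ is a finite union of such intervals. The claim follows.

Both states satisfy (\ref{weak}), so $p^{1/2-\theta}w(p)\to0$ as $p\downarrow0$. By Lemma \ref{kernel}(ii) and dominated convergence,
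\[
|E_{w^+}(q)|\lesssim\int_0^\infty\omega(t)\,q^{1/2-\theta}w^+(qt)\,\dd t\longrightarrow0\qquad\text{as }q\downarrow0 .
\]
Consequently $E_{w^+}(q)\leq0$ for all $q$.

On the other hand, the measures are carried by $[1,\infty)$, so $|w(p)|\lesssim e^{-p}$ for $p\geq1$. We can therefore write
\[
qE_{w^+}(q)=\int_0^\infty H(q,p)w^+(p)\,\dd p-\int_0^\infty H(q,p)w^+(p+q)\,\dd p .
\]
The first integral is positive and increases with $q$. The second one tends to $0$ as $q\to\infty$, by (\ref{Hb}). Thus $E_{w^+}(q)>0$ for large $q$, a contradiction. We conclude that $\gamma_1=\gamma_2$.

\subsection{Pointwise asymptotics}\label{point}

Set $g_n=n^\tau c_n=n^{3/2}\gamma_n$. We have to prove that $g_n\to\kappa$. Let
\[
a(y)=k\Big(\frac y{1-y}\Big)(1-y)^{-3/2}\qquad\text{for }0<y<1/2,
\]
let $a(1/2)$ be half of the same expression, and let $a=0$ on $(1/2,\infty)$. Recall that $\gamma^n=n^{1/2}\sum_j\gamma_j\delta_{j/n}$. For $n>n_0$, we index the mergers in (\ref{stat}) by their smaller participant and obtain
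\[
g_n\int k(y)\,\gamma^n(\dd y)=\int a(y)\,g_{n(1-y)}\,\gamma^n(\dd y).
\]
For $|\eps|\leq1$ and $m\leq n$, put $e_m=g_m-g_n(m/n)^\eps$. The last equation becomes
\begin{equation}\label{main}
\int a(y)\,e_{n(1-y)}\,\gamma^n(\dd y)=g_n\int\big(k(y)-a(y)(1-y)^\eps\big)\gamma^n(\dd y),
\end{equation}
where the terms containing $a$ are read as $0$ for $y>1/2$.

\begin{lmm}\label{D}
As $n\to\infty$, the integral on the right-hand side of (\ref{main}) converges to a limit $D(\eps)$, and $|D(\eps)|\lesssim|\eps|$.
\end{lmm}

\noindent\textbf{Proof. }
By (\ref{lip}), the integrand is $O(y^{1-\theta})$ near $0$ and $O(y^\theta)$ near $\infty$. It is continuous except at $1/2$. By (\ref{weak}) and Lemma \ref{comp}(ii), the integral converges to the same integral against $\gamma_*$. Since $|1-(1-y)^\eps|\lesssim|\eps|y$ on $(0,1/2]$, we have $|D(\eps)-D(0)|\lesssim|\eps|$.

It remains to check that $D(0)=0$. The substitution $y=s/(1-s)$ and the symmetry of $f$ give, respectively,
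\[
\int_\delta^\infty k(y)\frac{\dd y}{y^{3/2}}=\int_{\delta/(1+\delta)}^1(1-s)f(s)\,\dd s,\qquad
\int_\delta^{1/2}a(y)\frac{\dd y}{y^{3/2}}=\int_\delta^{1-\delta}(1-s)f(s)\,\dd s .
\]
The difference of these two quantities is $O(\delta^{1/2-\theta})$, which vanishes as $\delta\downarrow0$.
\cq

Let $I_n=\{m\in\N:n/2<m\leq3n/4\}$. By (\ref{weak}),
\begin{equation}\label{avg}
\frac1n\sum_{m\in I_n}g_m=\int_{(1/2,3/4]}y^{3/2}\gamma^n(\dd y)\longrightarrow\frac\kappa4 .
\end{equation}
For $m\in I_n$ and $j=n-m$, the coefficient of $e_m$ in (\ref{main}) is
\begin{equation}\label{coef}
a(j/n)\,n^{1/2}j^{-3/2}g_j\gtrsim g_j/n .
\end{equation}

\noindent\textbf{First step: $\liminf g_n\geq\kappa$. }
Suppose that $g_N\leq\kappa-\delta$ for some $\delta>0$ and infinitely many $N$. Fix $\eps\in(0,1)$. For each such $N$, let $n$ minimize $g_mm^{-\eps}$ over $1\leq m\leq N$. Then $g_n\leq g_N\leq\kappa-\delta$, and $e_m\geq0$ for all $m\leq n$. Moreover $n\to\infty$ with $N$, because $g_nn^{-\eps}\leq\kappa N^{-\eps}$ and all the $g_m$ are positive.

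For $n/4\leq j\leq n$ we have $g_j\geq g_n/4$. So (\ref{main}), (\ref{coef}) and Lemma \ref{D} give
\[
g_n\cdot\frac1n\sum_{m\in I_n}e_m\lesssim g_n\,(\eps+o(1)).
\]
The factor $g_n$ cancels. As $e_m\geq g_m-g_n$, (\ref{avg}) shows that $n^{-1}\sum_{m\in I_n}e_m\geq\delta/4-o(1)$. Thus $\delta\lesssim\eps$, with a constant that does not depend on $\eps$. This is absurd for small $\eps$.

\medskip
\noindent\textbf{Second step: $\limsup g_n\leq\kappa$. }
By the first step, $\inf_jg_j>0$. Suppose that $g_N\geq\kappa+\delta$ for infinitely many $N$. Fix $\eps\in(-1,0)$, and let $n$ maximize $g_mm^{-\eps}$ over $1\leq m\leq N$. Now $g_n\geq g_N\geq\kappa+\delta$, $n\to\infty$, and $e_m\leq0$ for all $m\leq n$. From (\ref{main}), (\ref{coef}) and Lemma \ref{D},
\[
\frac1n\sum_{m\in I_n}|e_m|\lesssim g_n\,(|\eps|+o(1)).
\]
Since $|e_m|\geq g_n-g_m$, (\ref{avg}) shows that the left-hand side is at least $g_n(1/4-o(1))-\kappa/4$. Dividing by $g_n$, we obtain $\delta/(\kappa+\delta)\lesssim|\eps|$, which is again absurd. This completes the proof of Theorem \ref{T1}.
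\cq

\section{The genealogy of a large cluster}\label{crt}

In Sects.\ \ref{mb} and \ref{pfT2}, $\lambda<1$, and $\alpha,\nu$ are as in Theorem \ref{T2}. Note that $\int(1-s_1)\nu(\dd\mathbf{s})<\infty$, because $f(y)\lesssim y^{-3/2-\theta}$ on $(0,1/2]$.

\subsection{Reduction to Markov branching trees}\label{mb}

We use the following result of Haas and Miermont \cite[Theorem 5]{HM12}. For $m\geq2$, let $q_m$ be a probability law on the partitions of the integer $m$ that is not concentrated on the trivial partition $(m)$. Build a tree $T'_n$ from a root of size $n$: independently, each vertex of size $m\geq2$ has children whose ranked sizes have law $q_m$, and vertices of size $1$ are leaves. Endow $T'_n$ with the graph distance and the uniform measure on its leaves. Let $Z_n$ have law $q_n$, and suppose that
\begin{equation}\label{H}
n^{-\alpha}\,\mathbb{E}\big[\Psi(Z_n/n)\big]\longrightarrow\int_S\Psi\,\dd\nu
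\end{equation}
whenever $\Psi(\mathbf{s})=(1-s_1)\psi(\mathbf{s})$ with $\psi$ continuous on $S$. Then $n^\alpha\otimes T'_n$ converges in distribution to $(\mathcal{T}_F,\mu_F)$ for the rooted Gromov--Hausdorff--Prokhorov topology.

By (\ref{hist}), $T_n$ is the family tree of a branching process that runs backwards in time, starting from one particle of size $n$. A particle of size $m$ becomes a leaf at rate $\eta_m/c_m$. For $1\leq j\leq m/2$, it splits into particles of sizes $j$ and $m-j$ at rate
\begin{equation}\label{rates}
r_m(j)=\frac{K(j,m-j)c_jc_{m-j}}{c_m}=m^{\alpha-1}\,\frac{g_jg_{m-j}}{g_m}\,f(j/m),
\end{equation}
this rate being halved when $j=m/2$.

We modify the process in two ways. A particle of size $m$ that becomes a leaf is replaced by $m$ particles of size $1$, and particles of size $1$ are kept forever. Let $Z_n$ be the ranked sequence of sizes at time $1$, and let $q_n$ be its law. Observe the process at integer times only, and stop each line of descent as soon as it is seen with size $1$. By the Markov property, this produces the tree $T'_n$ associated with $(q_m)$.

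Label the $n$ units of mass. The heights at which the lines of two distinct labels end their common part differ by at most $1$ between $T_n$ and $T'_n$. The heights of the leaves that carry a given label differ by at most $1+L_n$, where $L_n$ is the longest lifetime of a particle of size $1$ in $T_n$. As a maximum of at most $n$ exponential variables with parameter $\ell_1$, $L_n$ is $O(\log n)$ in probability. Matching the lines of equal labels, we see that $n^\alpha\otimes T_n$ and $n^\alpha\otimes T'_n$ are at Gromov--Hausdorff--Prokhorov distance $O(n^\alpha\log n)$ in probability. So it suffices to prove (\ref{H}).

\subsection{Proof of Theorem \ref{T2}}\label{pfT2}

We may assume that $|\psi|\leq1$. Let $Y_t$ be the size at time $t$ of the particle obtained by always following a largest child. For $0<\eps\leq1/2$, let $\zeta_\eps$ be the first time at which $Y$ drops by more than $\eps n$ in one jump. We take $n>n_0/\eps$, so that such a drop can only come from a split.

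\medskip
\noindent\textbf{First step: small jumps. }
By Theorem \ref{T1}, $(g_m)$ is bounded above and below by positive constants. So (\ref{rates}) gives, for $n/2<m\leq n$,
\[
\sum_{j\leq\eps n\wedge(m/2)}j\,r_m(j)\lesssim n^{1+\alpha}\eps^{1/2-\theta}.
\]
Let $\zeta$ be the first time at which $Y\leq n/2$. By the compensation formula, the jumps of size at most $\eps n$ made up to time $1\wedge\zeta$ have an expected sum $\lesssim n^{1+\alpha}\eps^{1/2-\theta}$. Since $n-Y_1\leq2(n-Y_{1\wedge\zeta})$ and $|\Psi(Z_n/n)|\leq1-Y_1/n$, we obtain
\begin{equation}\label{small}
\mathbb{E}\big[|\Psi(Z_n/n)|;\,\zeta_\eps>1\big]\leq\mathbb{E}\big[1-Y_1/n;\,\zeta_\eps>1\big]\lesssim n^\alpha\eps^{1/2-\theta}.
\end{equation}
For $\eps=1/2$ we have $\zeta_\eps=\infty$. As $\alpha<0$, (\ref{small}) then shows that
\begin{equation}\label{intact}
Y_1/n\longrightarrow1\quad\text{in probability.}
\end{equation}

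\noindent\textbf{Second step: the first large jump. }
Fix $\eps<1/2$. By the compensation formula again,
\[
\mathbb{E}\big[\Psi(Z_n/n);\,\zeta_\eps\leq1\big]=\int_0^1\mathbb{E}\Big[\ind_{\{\zeta_\eps>t\}}\sum_{\eps n<j\leq Y_t/2}r_{Y_t}(j)\,\Psi_{t,j}\Big]\dd t .
\]
Here $\Psi_{t,j}$ is the expected value of $\Psi(Z_n/n)$ when the process is restarted at time $t$ from its current state, with the followed particle replaced by two particles of sizes $j$ and $Y_t-j$. By (\ref{rates}), the inner sum is bounded by $C_\eps n^\alpha$ for a deterministic constant $C_\eps$.

By (\ref{intact}), there is a sequence $\delta_n\to0$ such that $Y_1\geq(1-\delta_n)n$ with probability tending to $1$. So up to an error $o(n^\alpha)$, we may restrict the expectation to the event $\{Y_t\geq(1-\delta_n)n\}$, on which $\zeta_\eps>t$ for large $n$. Both new particles have size at least $\eps n$. Applying (\ref{intact}) to each of them, and using the uniform continuity of $\Psi$, we get on this event
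\[
\Psi_{t,j}=\Psi(1-j/n,j/n,0,\ldots)+o(1),
\]
uniformly in $t$ and $j$. Since $g_m\to\kappa$, (\ref{rates}) turns the inner sum into a Riemann sum, and
\[
n^{-\alpha}\,\mathbb{E}\big[\Psi(Z_n/n);\,\zeta_\eps\leq1\big]\longrightarrow\kappa\int_\eps^{1/2}\Psi(1-y,y,0,\ldots)f(y)\,\dd y .
\]
Combining this with (\ref{small}) and letting $\eps\downarrow0$ gives (\ref{H}).
\cq

\subsection{Asymptotically homogeneous kernels}\label{asympt}

Physical kernels are usually homogeneous only for large sizes. An example is the Brownian kernel with a slip correction, in which the mobility $x^{-1/3}$ in (\ref{brown}) becomes $x^{-1/3}(1+bx^{-1/3})$ with $b>0$. The next statement covers this case.

\begin{prp}
Let $K$ be admissible, and let $\widetilde K=\chi K$ on $\N^2$. Assume that $\chi$ is symmetric and bounded between two positive constants, that $\chi(i,j)\to1$ as $i\wedge j\to\infty$, and that $|\chi(i+1,j)-\chi(i,j)|\leq C/i$. Then $\widetilde K$ has a stationary state. Every such state satisfies (\ref{KZ}) and, if $\lambda<1$, the conclusion of Theorem \ref{T2}, with the same $\kappa$, $\alpha$ and $\nu$ as for $K$.
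\end{prp}

\noindent\textbf{Proof. }
We let implicit constants depend on $\chi$. The identities (\ref{QJ}), (\ref{Jx}) and (\ref{Qeta}) hold with the factor $\chi$ inserted in the flux and in $Q_q$. Since $\chi$ is bounded below, the bound $\gamma\in\mathcal{M}_A$ follows as before, and so does existence.

The factor $\chi(Rx,Ry)$ is bounded and tends to $1$ locally uniformly as $R\to\infty$. By Lemma \ref{comp}(ii), it changes $Q_q(\gamma^R,\gamma^R)$ by $o(1)$. So (\ref{weak}) still holds.

In (\ref{main}), the left-hand side acquires a factor bounded between two positive constants, and the integrand on the right becomes
\[
k(y)\chi(n,ny)-a(y)(1-y)^\eps\chi(n-ny,ny).
\]
For $y\leq1/2$ the two values of $\chi$ differ by $O(y)$. So this integrand is $O(\min(y^{1-\theta},y^\theta))$ uniformly in $n$, and it converges locally uniformly to the former one. Hence Lemma \ref{D} and the two steps of Sect.\ \ref{point} are unchanged.

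Finally, the rates (\ref{rates}) are multiplied by $\chi(j,m-j)$. This factor is bounded, and it tends to $1$ uniformly for $\eps n<j\leq m/2$. So Sects.\ \ref{mb} and \ref{pfT2} apply as they stand.
\cq

\end{document}
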